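\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sections in John's position via Gaussian averages]{Sections of Convex Bodies in John's Position via Gaussian Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bound of Alonso-Guti\'errez, Brazitikos and Chasapis for sections of a symmetric convex body in John's position. We estimate a Gaussian average of parallel sections and find that the variance cancels from the estimate. This makes Fourier inversion, Parseval's identity and the accompanying mollification and integrability arguments unnecessary, and all that is needed of the Brascamp--Lieb theory is one differential inequality. The maximisation problem that leads to the explicit form of the bound is solved by applying $\log x\le x-1$ twice.
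\end{abstract}
\maketitle

\section{Introduction}

How large a section of a convex body can be is a basic question of convex geometry; see \cite{NT} for a survey. Its model case is the cube $B_\infty^n=[-1,1]^n$, for which Ball \cite{B86,B89} proved that every $k$-dimensional subspace $H$ satisfies
\begin{equation}\label{eq:Ball}
\vol_k(B_\infty^n\cap H)\le \min\left\{\left(\frac nk\right)^{\frac k2},\,2^{\frac{n-k}2}\right\}\vol_k(B_\infty^k).
\end{equation}
Recently, Tang and Tkocz \cite{TT} found an elementary proof for hyperplanes, and a preprint of Vu Khac Ky \cite{Ky} determines the maximal sections of the cube in every dimension.

Suppose now that $K\subseteq\R^n$ is any centrally symmetric convex body in \emph{John's position}, meaning that $B_2^n$ has the largest volume among the ellipsoids inside $K$. By John's theorem \cite{John}, there are contact points $v_j\in\partial K\cap S^{n-1}$ and weights $c_j>0$ with
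\begin{equation}\label{eq:John}
\mathrm{Id}_n=\sum_{j=1}^m c_j\,v_j\otimes v_j .
\end{equation}
Alonso-Guti\'errez and Brazitikos \cite{AB} extended the first bound in \eqref{eq:Ball} to all such bodies. With Chasapis \cite{ABC}, they showed that the second one does not extend, and found the following substitute. If $\tilde c_j=c_j\Vert P_Hv_j\Vert_2^2$ and $I_p=\int_\R|\frac{\sin s}{s}|^p\,ds$, then
\begin{equation}\label{eq:main}
\vol_k(K\cap H)\le \vol_k(B_\infty^k)\prod_{j\,:\,0<\tilde c_j<1}\left(\frac{I_{1/(1-\tilde c_j)}}{\pi\sqrt{1-\tilde c_j}}\right)^{1-\tilde c_j}c_j^{\tilde c_j/2}.
\end{equation}
The purpose of this note is to give a simpler proof of \eqref{eq:main} (see Theorem \ref{thm:main}).

The argument in \cite{ABC} lifts the problem to a higher dimension, proves a Parseval identity for Schwartz functions, and applies the geometric Brascamp--Lieb inequality \cite{BL,B89} to the Fourier transforms. Indicator functions are then reached by mollification, with the finiteness criterion of \cite{BCCT} supplying the necessary integrability. The shortest earlier route that we know is Ball's own, which Livshyts, Paouris and Pivovarov adapted to boxes \cite[Section 3]{LPP}. After the same lifting, their computation gives \eqref{eq:main} if one stops before estimating $I_p$. It rests on two external theorems: the Brascamp--Lieb inequality, and Fourier inversion for a marginal density, which has to be continuous at the origin and to have an integrable transform.

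Our observation is that both theorems are limits, as a variance tends to infinity, of easier statements about a Gaussian vector, and that neither limit has to be computed. A Gaussian average of parallel sections is a Gaussian average of a product of Fourier transforms, by Fubini's theorem alone. A H\"older inequality for Gaussian vectors separates the factors, and \emph{the variance cancels from the resulting bound}. Fatou's lemma then returns the central section (see Proposition \ref{prop:average}). The Fourier transforms are bounded and are integrated against a probability measure, so no question of integrability arises. Starting from \eqref{eq:John}, the complete proof uses only calculus and the theorems of Fubini, Fatou and Lebesgue.

Separating Fourier transforms with the exponents $1/(1-\tilde c_j)$ is Ball's idea, and we keep it. The Gaussian H\"older inequality is also known. It is equivalent to the geometric Brascamp--Lieb inequality \cite{CDP}, and we prove it in a few lines by the heat flow method of \cite{CLL,BC}. Thus we retain the mechanism behind that inequality (see Remark \ref{rem:vr}); our contribution is to remove the analysis surrounding it.

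A second simplification concerns the explicit bound that follows from \eqref{eq:main} when every non-zero $\tilde c_j$ is at least $\frac12$. In \cite[Proposition 10]{ABC} this requires a lengthy study of the maximisers of a constrained problem. We replace that study by one pointwise inequality (see Corollary \ref{cor:explicit}).

Section \ref{sec:prelim} contains the Gaussian preliminaries and Section \ref{sec:setting} describes the lifting. The averaging argument occupies Section \ref{sec:average}, and the volume bounds are deduced in Section \ref{sec:volumes}. Section \ref{sec:Kp}, which is not needed for \eqref{eq:main}, obtains in the same way the upper bound of \cite{ABC} for generalised $\ell_p^n$ balls.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Gaussian vectors}

We write $G_{n,k}$ for the set of $k$-dimensional linear subspaces of $\R^n$, $P_H$ for the orthogonal projection onto $H$, and $(e_j)$ for the canonical basis. The Fourier transform of $f\in L^1(\R)$ is the bounded continuous function $\widehat f(s)=\int_\R f(x)e^{ixs}\,dx$.

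Let $F\in G_{N,d}$ and let $G=(G_1,\dots,G_N)$ be a standard Gaussian vector in $F$, so that its density on $F$ is $(2\pi)^{-d/2}e^{-\Vert y\Vert_2^2/2}$. The coordinate $G_j=\langle G,P_Fe_j\rangle$ is a centred normal variable of variance $q_j=\Vert P_Fe_j\Vert_2^2$, and
\begin{equation}\label{eq:Gauss}
\sum_{j=1}^Nq_j=\operatorname{tr}P_F=d,\qquad \E\, e^{i\langle z,G\rangle}=e^{-\Vert P_Fz\Vert_2^2/2}\quad(z\in\R^N).
\end{equation}

\subsection{The Gaussian H\"older inequality}

The next lemma is a case of \cite[Theorem 1]{CDP}. Its proof, a version of the semigroup argument of \cite{CLL,BC} (see also \cite{BH}), comes down to the fact that a projection does not increase length.

\begin{lemma}\label{lem:Holder}
With $G$ and $q_j$ as above, all bounded continuous functions $h_j:\R\to[0,\infty)$ satisfy
\[
\E\prod_{j=1}^Nh_j(G_j)\le\prod_{j=1}^N\left(\E\, h_j(G_j)^{1/q_j}\right)^{q_j},
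\]
where a factor with $q_j=0$ is read as $h_j(0)$.
\end{lemma}

\begin{proof}
Coordinates with $q_j=0$ vanish on $F$ and may be deleted. Replacing $h_j$ by $h_j+\varepsilon$ and letting $\varepsilon\to0$ at the end, we may assume that $\inf h_j>0$. For $t\in[0,1]$, $s\in\R$ and $y\in F$, put
\[
u_j(t,s)=\E\, h_j\big(s+\sqrt{1-t}\,G_j\big)^{1/q_j},\qquad w_j=q_j\log u_j,\qquad U(t,y)=\exp\sum_jw_j(t,y_j).
\]
The claim is that $\E\,U(1,G)\le U(0,0)$. The function $U$ is bounded and continuous. Since $u_j$ is a Gaussian convolution of a function bounded above and away from zero, $U$ is smooth with bounded derivatives on $[0,\tau]\times F$ for each $\tau<1$.

Let primes denote derivatives in $s$. The heat equation $2\partial_tu_j+q_ju_j''=0$ reads
\[
2\partial_tw_j+q_jw_j''=-(w_j')^2.
\]
Set $\xi=(w_j'(t,y_j))_j$. Taking the gradient and the Laplacian within $F$, we have $\nabla y_j=P_Fe_j$, so $\nabla\log U=P_F\xi$ and $\Delta\log U=\sum_jq_jw_j''$. Hence
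\[
2\partial_tU+\Delta U=U\left(\Vert P_F\xi\Vert_2^2-\Vert\xi\Vert_2^2\right)\le0 .
\]
For $0<t<1$, Gaussian integration by parts now gives
\[
\frac{d}{dt}\,\E\,U(t,\sqrt t\,G)=\E\Big[\partial_tU+\frac{\langle G,\nabla U\rangle}{2\sqrt t}\Big]=\E\Big[\partial_tU+\frac12\Delta U\Big]\le0,
\]
with the derivatives of $U$ evaluated at $(t,\sqrt t\,G)$. The claim follows.
\end{proof}

\section{General setting}\label{sec:setting}

Fix unit vectors $v_j$ and weights $c_j>0$ satisfying \eqref{eq:John}. Taking the trace gives $\sum_jc_j=n$, and testing the identity on $v_j$ gives $c_j\le1$. For $H\in G_{n,k}$ let $J=\{j:P_Hv_j\neq0\}$, renumber so that $J=\{1,\dots,m_0\}$, and put $\tilde c_j=c_j\Vert P_Hv_j\Vert_2^2$.

We use the standard lifting of a decomposition of the identity (compare \cite[Proposition 1]{ABC}), written in coordinates:
\[
T:H\to\R^{m_0},\qquad Tx=\big(\sqrt{c_j}\,\langle x,v_j\rangle\big)_{j\in J}.
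\]
By \eqref{eq:John}, $T$ is an isometry onto a subspace $V\in G_{m_0,k}$. Since $P_V=TT^*$ and $T^*e_j=\sqrt{c_j}\,P_Hv_j$, we have $\Vert P_Ve_j\Vert_2^2=\tilde c_j$. Therefore
\begin{equation}\label{eq:q}
q_j:=\Vert P_{V^\perp}e_j\Vert_2^2=1-\tilde c_j,\qquad \sum_{j\in J}\tilde c_j=k,\qquad \sum_{j\in J}q_j=m_0-k.
\end{equation}

\section{Gaussian averages of parallel sections}\label{sec:average}

Estimates of the following kind are known as Fourier--Brascamp--Lieb inequalities; see \cite{BBBCF,BJ} and \cite[Corollary 6]{ABC}, where they are derived from a Parseval identity. The proof below applies as it stands to indicators of open intervals.

\begin{proposition}\label{prop:average}
Let $V\in G_{N,k}$ and $q_j=\Vert P_{V^\perp}e_j\Vert_2^2$. If $f_1,\dots,f_N:\R\to[0,\infty)$ are integrable, lower semicontinuous and not identically zero, then
\begin{equation}\label{eq:FBL}
\int_V\prod_{j=1}^Nf_j(x_j)\,dx\le\prod_{j=1}^N\left(\frac1{2\pi\sqrt{q_j}}\int_\R|\widehat{f_j}(s)|^{1/q_j}\,ds\right)^{q_j},
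\end{equation}
where a factor with $q_j=0$ is read as $\widehat{f_j}(0)$.
\end{proposition}

\begin{proof}
Let $f(z)=\prod_jf_j(z_j)$, let $G$ be a standard Gaussian vector in $F=V^\perp$, and let $d=N-k$. For $\lambda>0$, the substitution $z=x+y/\lambda$ with $x\in V$ and $y\in F$, followed by \eqref{eq:Gauss} and Fubini's theorem, gives
\[
\E\int_Vf\Big(x+\frac G\lambda\Big)dx
=\Big(\frac{\lambda}{\sqrt{2\pi}}\Big)^d\int_{\R^N}f(z)\,e^{-\lambda^2\Vert P_Fz\Vert_2^2/2}\,dz
=\Big(\frac{\lambda}{\sqrt{2\pi}}\Big)^d\,\E\prod_{j=1}^N\widehat{f_j}(\lambda G_j).
\]
By Lemma \ref{lem:Holder} and $d=\sum_jq_j$, this is at most
\[
\prod_{j=1}^N\left(\frac{\lambda}{\sqrt{2\pi}}\,\E\,|\widehat{f_j}(\lambda G_j)|^{1/q_j}\right)^{q_j}.
\]
If $q_j>0$, the density of $\lambda G_j$ is bounded by $1/(\lambda\sqrt{2\pi q_j})$. Thus $\lambda$ cancels, and the last product is at most the right-hand side of \eqref{eq:FBL}. Finally, $\liminf_{\lambda\to\infty}f(x+G/\lambda)\ge f(x)$ by lower semicontinuity, and Fatou's lemma completes the proof.
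\end{proof}

\section{Volumes of sections in John's position}\label{sec:volumes}

We can now prove the main estimate, which is \cite[Theorem 9]{ABC}.

\begin{theorem}\label{thm:main}
Let $K\subseteq\R^n$ be a centrally symmetric convex body in John's position, with contact points and weights as in \eqref{eq:John}. For every $H\in G_{n,k}$,
\[
\vol_k(K\cap H)\le \vol_k(B_\infty^k)\prod_{j\in J}\left(\frac{I_{1/(1-\tilde c_j)}}{\pi\sqrt{1-\tilde c_j}}\right)^{1-\tilde c_j}c_j^{\tilde c_j/2},
\]
where a factor with $\tilde c_j=1$ is read as $1$.
\end{theorem}

\begin{proof}
A hyperplane supporting $K$ at $v_j$ also supports $B_2^n$ there, so by symmetry $|\langle x,v_j\rangle|\le1$ on $K$. These inequalities are strict for almost every $x\in K\cap H$. Let $f_j$ be the indicator of $(-a_j,a_j)$, where $a_j=\sqrt{c_j}$. Since $T$ is an isometry,
\[
\vol_k(K\cap H)\le\int_V\prod_{j\in J}f_j(x_j)\,dx.
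\]
Apply Proposition \ref{prop:average}. As $\widehat{f_j}(s)=2\sin(a_js)/s$, we have $\int_\R|\widehat{f_j}|^p=2(2a_j)^{p-1}I_p$, so the $j$-th factor in \eqref{eq:FBL} equals
\[
(2a_j)^{1-q_j}\left(\frac{I_{1/q_j}}{\pi\sqrt{q_j}}\right)^{q_j}
\]
when $q_j>0$. When $q_j=0$ we have $\tilde c_j=c_j=1$, and the factor is $2a_j=2$. By \eqref{eq:q}, $q_j=1-\tilde c_j$ and $\prod_j(2a_j)^{1-q_j}=2^k\prod_jc_j^{\tilde c_j/2}$, which gives the result.
\end{proof}

\begin{remark}\label{rem:vr}
If $H=\R^n$ and all $c_j=\frac12$, then $I_2=\pi$ turns the theorem into $\vol_n(K)\le2^n$. This is a case of Ball's volume ratio theorem \cite{B89}, so one should expect any proof to contain a step of Brascamp--Lieb type, such as Lemma \ref{lem:Holder}.
\end{remark}

The explicit form of the bound is \cite[Corollary 11]{ABC}, where it is stated for $m_0>n$. As in that paper, we use Ball's integral inequality \cite{B86}:
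\begin{equation}\label{eq:BallIntegral}
I_p\le\pi\sqrt{2/p}\qquad\text{for all }p\ge2.
\end{equation}

\begin{corollary}\label{cor:explicit}
In the setting of Theorem \ref{thm:main}, suppose that $m_0>k$ and that $\tilde c_j\ge\frac12$ for all $j\in J$. Then
\[
\frac{\vol_k(K\cap H)}{\vol_k(B_\infty^k)}\le2^{\frac{m_0-k}2}\prod_{j\in J}c_j^{\tilde c_j/2}\le\left(\frac{m_0+n-2k}{m_0-k}\right)^{\frac{m_0-k}2}.
\]
\end{corollary}

\begin{proof}
Since $q_j\le\frac12$, the first inequality follows from Theorem \ref{thm:main}, \eqref{eq:BallIntegral} and \eqref{eq:q}. For the second, put $d=m_0-k$ and $\rho=\frac{d+n-k}{2d}\ge\frac12$. We must show that $\sum_{j\in J}\tilde c_j\log c_j\le d\log\rho$. From $\log x\le x-1$ and $c_j\le1$ we get
\[
\log c_j\le\log\rho+\frac{c_j}\rho-1\qquad\text{and}\qquad\log c_j\le c_j-1\le\frac{c_j-1}{2\rho}.
\]
Add these with the non-negative weights $q_j$ and $1-2q_j$, whose sum is $\tilde c_j$:
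\begin{equation}\label{eq:tangent}
\tilde c_j\log c_j\le q_j(\log\rho-1)+\frac{2q_j+c_j-1}{2\rho}.
\end{equation}
It remains to sum over $j\in J$, using $\sum_jq_j=d$ and $\sum_j(2q_j+c_j-1)\le2d+n-m_0=2d\rho$.
\end{proof}

\begin{remark}
Equality holds in \eqref{eq:tangent} when $(\tilde c_j,c_j)$ is $(1,1)$ or $(\frac12,\rho)$. If $n<m_0\le2k$, then $2k-m_0$ pairs of the first kind and $2d$ of the second satisfy $\frac12\le\tilde c_j\le c_j\le1$, $\sum\tilde c_j=k$ and $\sum c_j=n$. So $d\log\rho$ is the exact maximum under these constraints, as found in \cite[Proposition 10]{ABC}.
\end{remark}

\section{Sections of generalised $\ell_p^n$ balls}\label{sec:Kp}

Keep the notation of Section \ref{sec:setting}. Given $1\le p\le2$ and $\alpha_j>0$, let
\[
K_p=\Big\{x\in\R^n:\sum_{j=1}^m\alpha_j|\langle x,v_j\rangle|^p\le1\Big\},\qquad b_j=\frac{\sqrt{c_j}}{\alpha_j^{1/p}},\qquad A=2\Gamma\Big(1+\frac1p\Big),
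\]
and let $\varphi$ be the Fourier transform of the probability density $A^{-1}e^{-|s|^p}$. We use the classical fact that this is the density of $RZ$, where $Z$ is standard normal and $R$ is a positive random variable independent of $Z$ (see \cite{ENT}). Proposition \ref{prop:average} yields the upper bound of \cite[Section 7.2]{ABC}, which extends that of Meyer and Pajor \cite{MP}. We do not treat the lower bound given there.

\begin{theorem}
For every $H\in G_{n,k}$,
\[
\frac{\vol_k(K_p\cap H)}{\vol_k(B_p^k)}\le\prod_{j\in J}b_j^{\tilde c_j}\prod_{j\in J,\ q_j>0}\left(\frac A{2\pi}\int_\R\varphi(\sqrt{q_j}\,s)^{1/q_j}\,ds\right)^{q_j}\le\prod_{j\in J}b_j^{\tilde c_j}.
\]
\end{theorem}

\begin{proof}
Note that $\varphi(s)=\E\,e^{-R^2s^2/2}>0$. For $f_j(s)=e^{-|s/b_j|^p}$ we have $\widehat{f_j}(s)=Ab_j\,\varphi(b_js)$ and
\[
\int_V\prod_{j\in J}f_j(x_j)\,dx=\int_He^{-\Vert x\Vert_{K_p}^p}\,dx=\Gamma\Big(1+\frac kp\Big)\vol_k(K_p\cap H)=A^k\,\frac{\vol_k(K_p\cap H)}{\vol_k(B_p^k)}.
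\]
The first inequality is therefore \eqref{eq:FBL}. For the second we argue as in \cite{ABC}. Jensen's inequality gives $\varphi(\sqrt q\,s)^{1/q}\le\varphi(s)$ for $0<q\le1$. Moreover, $\frac1{2\pi}\int_\R\varphi=\E\frac1{\sqrt{2\pi}R}$ is the density of $RZ$ at the origin, which is $A^{-1}$.
\end{proof}

\end{document}
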